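\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\EQ}{\textsf{EQSMT}}
\newcommand{\PEQ}{\textsf{PEQSMT}}
\newcommand{\CLIA}{\textsf{CLIA}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ite}{\mathsf{ite}}
\newcommand{\st}{\mathsf{st}}
\newcommand{\nxt}{\mathsf{next}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lev}{lev}

\title{A Decidable Second Order Logic for the Synthesis of Programs of Unbounded Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The logic \EQ{} of Madhusudan, Mathur, Saha and Viswanathan decides whether a program of a given size meets a specification. We remove the size bound for conditional programs. We add quantifiers over decision trees of arbitrary size, whose tests and leaves instantiate given templates. Satisfiability remains decidable over any combination of Presburger arithmetic, linear and nonlinear real arithmetic, and uninterpreted functions, provided that each program is called on one tuple of arguments and later programs see what earlier ones saw. For the full language of conditional linear integer programs we prove a small-program property: if any program realizes a quantifier-free input-output specification, then one of singly exponential size does. Realizability is $\Pi_2^p$-complete, and $\Pi_3^p$-complete if the specification may use congruences. We also show that four natural relaxations are undecidable.
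\end{abstract}

\section{Introduction}

A synthesis problem asks for a program, in a prescribed syntax, that meets a logical specification. When such a program exists, the specification is called \emph{realizable}, and a search will find the program. When none exists, the search has no evident point at which to stop.

Madhusudan et al.~\cite{eqsmt} proposed \EQ{} as a decidable interface between synthesis problems and logic solvers. Its existential block describes a syntax tree, and its universal block ranges over inputs and uninterpreted functions. The constants in the tree are unrestricted, but the number of nodes is fixed by the sentence. A negative answer therefore leaves open whether a larger program would work. Syntax-guided synthesis (SyGuS)~\cite{sygus} imposes no such bound, and is undecidable in general~\cite{caulfield}. Over arithmetic, the decidable cases we know of either restrict the specification to finitely many examples~\cite{hu} or use a language rich enough to express all definable choice functions~\cite{kuncak}.

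This paper decides realizability for conditional programs with restricted syntax, unbounded size and infinitely many inputs. We consider sentences
\begin{equation}\label{eq:form}
(\exists \mathbf{x})(\exists \mathbf{R})(\exists \mathbf{F})\;(\exists P_1)\cdots(\exists P_k)\;(\forall \mathbf{y})(\forall \mathbf{S})(\forall \mathbf{G})\;\psi ,
\end{equation}
where
\begin{itemize}
\item $\mathbf{x},\mathbf{R},\mathbf{F}$ and $\mathbf{y},\mathbf{S},\mathbf{G}$ are the first-order, relation and function variables allowed in \EQ;
\item each $P_i$ ranges over all finite if-then-else trees with tests and leaves of a prescribed form;
\item $\psi$ is quantifier-free and may call the programs $P_i$.
\end{itemize}
We call the logic \PEQ.

\subsection*{Salient aspects of the logic and the results}

\noindent\textbf{Design for decidability:}
Tests and leaves are given by finitely many \emph{templates}, whose holes can be filled afresh at each node. Each program is called on a single tuple of arguments, and the information available to $P_1,\dots,P_k$ increases with the index. Under these conditions satisfiability is decidable (Theorem~\ref{thm:main}). The proof replaces the search for a finite tree by a first-order question about a structure with infinite and infinitesimal elements. The result covers, for example, piecewise affine real programs with any number of pieces, against polynomial specifications.

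\medskip
\noindent\textbf{Small programs over the integers:}
A standard SyGuS language is conditional linear integer arithmetic (\CLIA). Its leaves have arbitrary integer coefficients, so finitely many Presburger templates do not describe it. We prove that a quantifier-free input-output specification realizable in \CLIA{} is realizable by exponentially many rules of polynomial length (Theorem~\ref{thm:clia}). Realizability is $\Pi_2^p$-complete (Corollary~\ref{cor:complexity}). By comparison, deciding only whether every input has some correct output is \textsf{coNEXP}-complete~\cite{haase}.

\medskip
\noindent\textbf{Undecidable extensions:}
Decidability is lost if a program may be called twice, if the tree is required to be a list, if an arbitrary regular grammar is allowed, or if holes may occur under uninterpreted functions (Theorem~\ref{thm:undec}).

\medskip
\noindent\textbf{Expressing synthesis problems:}
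The results apply to the synthesis of recursive list programs as modeled in~\cite{eqsmt}, now with no bound on the size of the body. They also apply to sketches that make a fixed number of adaptive calls to unknown functions.

\section{Motivating \PEQ{} for synthesis applications}

Consider halving an integer $u$, specified by
\begin{equation}\label{eq:half}
2o\le u\le 2o+1 .
\end{equation}
Every input has a correct output $o$, and every finite set of inputs is handled by some \CLIA{} program. Yet no \CLIA{} program is correct. To see this, run the program on an infinitely large input $t$. It reaches a leaf $at+b$ with $a,b\in\Z$, and \eqref{eq:half} forces $2a=1$. This one ideal input refutes programs of all sizes at once.

Next consider approximating $\sqrt{u_1^2+u_2^2}$ over the reals, with affine tests and affine leaves. An absolute error of at most $1$ cannot be achieved. On the input $(t^3,t^2)$ the true value is $t^3+t/2$ up to an infinitesimal, and no leaf $c_1t^3+c_2t^2+c_0$ with real coefficients comes within $1$ of it.

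A relative error of one percent can be achieved. Every nonzero ideal input points in a direction infinitely close to that of a real unit vector $c$, and the leaf $c\cdot u$ works for it. Compactness then shows that finitely many leaves suffice.

Both of our decision procedures make this reasoning systematic. We identify a class of ideal inputs that witnesses every failure of realizability, and show that one can quantify over that class effectively.

\section{Conditional Programs and the \PEQ{} Fragment}

\subsection*{Structures and programs}

As in~\cite{eqsmt}, there is a \emph{foreground} sort $\sigma_0$ with no symbols except equality, and there are \emph{background} sorts with pairwise disjoint universes and signatures. Each background sort is interpreted by a fixed structure $M_i$. This corresponds to the use of complete theories for synthesis in~\cite{eqsmt}. We assume that the Booleans are one of the backgrounds, and write $M$ for the disjoint union of the $M_i$. Single letters may denote tuples.

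Fix argument variables $u$ of background sorts. A \emph{template grammar} consists of a finite set $\Gamma$ of first-order formulas $\gamma(u;c)$ over $M$, and a finite nonempty set of tuples of terms $t(u;c)$ over $M$, all with the same output sorts. The variables $c$ are \emph{holes}.

A \emph{leaf} is obtained from some $t(u;c)$ by filling the holes with elements of $M$. A \emph{cell} is a finite Boolean combination of formulas of $\Gamma$, each with its holes filled by elements of $M$. The formula $\top$ counts as a cell. \emph{Programs} are generated by
\[
p\ ::=\ \ell\ \mid\ \ite(C,p,p)\qquad(\ell\text{ a leaf},\ C\text{ a cell}).
\]
Each program denotes a total function of $u$.

The language \CLIA{} is defined in the same way over $\Z$. Its leaves are all tuples of affine functions with integer coefficients, and its cells are all Boolean combinations of inequalities between such functions. It is not given by a template grammar over $(\Z,0,1,+,<)$, because the product of a hole and a variable is not a term there. The corresponding language over $\R$ is given by a template grammar over the real field.

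\subsection*{The logic \PEQ}

A \PEQ{} sentence has the form~\eqref{eq:form}. The variables $\mathbf{x}$ have any sorts, the relations $\mathbf{R}$ are over $\sigma_0$, and the functions $\mathbf{F}$ map tuples over $\sigma_0$ to background sorts. The universally quantified variables have arbitrary types. Each $P_i$ comes with a template grammar, whose set of test templates is $\Gamma_i$. The components of a call $P_i(s)$ may be used as terms. We require the following.
\begin{enumerate}
\item[(C1)] All calls of $P_i$ have the same tuple of argument terms $s_i$. These terms may contain any of the other variables, and calls of $P_j$ for $j<i$ only.
\item[(C2)] The tuple $s_i$ is a prefix of $s_{i+1}$, and $\Gamma_i\subseteq\Gamma_{i+1}$.
\end{enumerate}
For $k=0$ this is \EQ. For $k=1$ it is the usual \emph{single-invocation} condition.

\paragraph{The problem.}
A sentence is \emph{satisfiable} if it holds for some nonempty foreground universe, with each $P_i$ ranging over the programs of its grammar. We want to decide satisfiability.

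Our hypothesis on the backgrounds is as follows. An \emph{enlargement} of a structure $A$ is an elementary extension $A^*$ that realizes every finitely satisfiable set of formulas in finitely many variables with parameters from $A$. The enlargement is \emph{decidable} if $A^*$, expanded by a unary predicate $\st$ that holds exactly on $A$, has a decidable first-order theory. Elements of $A$ are called \emph{standard}.

\section{The Decision Procedure for \PEQ}\label{sec:dec}

\begin{theorem}\label{thm:main}
If every background structure has a decidable enlargement, then satisfiability of \PEQ{} sentences is decidable. The hypothesis holds for finite structures, for an infinite set with equality, and for
\[
(\Z,0,1,+,<),\qquad(\R,0,1,+,<),\qquad(\R,0,1,+,\times,<).
\]
\end{theorem}

The proof has four steps. Steps 1 and 2 adapt the reductions of~\cite{eqsmt} and leave only the program quantifiers and a first-order specification. Step 3 eliminates the program quantifiers. Step 4 decides the resulting sentence by calls to the individual backgrounds.

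\subsection*{Step 1: Eliminating the foreground}

Suppose the sentence holds. Shrink the foreground to the values of the existential foreground variables, or to one element if there are none, and restrict $\mathbf{R}$ and $\mathbf{F}$. Every interpretation of the universal variables over the smaller universe extends to the larger one without changing the value of any term. So the sentence still holds, with the same programs.

We may therefore enumerate the foreground universe, the foreground variables in $\mathbf{x}$, and $\mathbf{R}$, and treat the foreground as one more finite background. Each function in $\mathbf{F}$ is now a finite table. We quantify its entries existentially, quantify the function universally, and add to $\psi$ the hypothesis that the function agrees with the table.

The remaining existential first-order variables become the outputs of a new first program. It has no arguments, no test templates, and one leaf template consisting of holes. Conditions (C1) and (C2) are preserved. After renumbering, the sentence is
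\[
(\exists P_1)\cdots(\exists P_k)(\forall\mathbf{y})(\forall\mathbf{S})(\forall\mathbf{G})\,\psi .
\]

\subsection*{Step 2: Eliminating universal second-order variables}

Introduce tuples of fresh variables $u=(u_1,\dots,u_k)$ such that $u_{\le i}=(u_1,\dots,u_i)$ matches $s_i$. Introduce tuples $o_1,\dots,o_k$ for the outputs. Let $\theta^\circ$ be $\theta$ with each outermost call $P_j(s_j)$ replaced by $o_j$, and put
\[
\Phi(u,o_1,\dots,o_k)\ \equiv\ (\forall\mathbf{y})(\forall\mathbf{S})(\forall\mathbf{G})\,\bigl(u=s_k^\circ\Rightarrow\psi^\circ\bigr).
\]

\begin{lemma}\label{lem:flat}
Programs $p_1,\dots,p_k$ witness the sentence if and only if
\begin{equation}\label{eq:real}
M\models\forall u\ \Phi\bigl(u,p_1(u_{\le1}),\dots,p_k(u_{\le k})\bigr).
\end{equation}
Moreover, $\Phi$ is effectively equivalent to a first-order formula.
\end{lemma}

\begin{proof}
Fix $\mathbf{y},\mathbf{S},\mathbf{G}$. By (C1), $s_i^\circ$ mentions $o_j$ only for $j<i$. By induction on $i$, the equations $u=s_k^\circ$ and $o_i=p_i(u_{\le i})$ therefore have exactly one solution, namely the actual arguments and results of the calls. At this solution $\psi^\circ$ and $\psi$ have the same truth value. This proves the equivalence.

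For the last claim, replace relations by Boolean-valued functions and apply Ackermann's reduction. Each application of a function in $\mathbf{G}$ becomes a universal first-order variable, under the hypothesis that applications to equal arguments have equal values.
\end{proof}

\subsection*{Step 3: Eliminating program variables}

Let $M^*$ be an enlargement of $M$. We use one immediate consequence of the definition.
\begin{quote}
($\ast$) Consider sets definable with standard parameters. If the intersection of one family of them is contained, in $M^*$, in the union of another family, then the same holds for finite subfamilies, both in $M^*$ and in $M$.
\end{quote}

Call a cell of the grammar of $P_i$ an \emph{$i$-cell}. The $0$-cells are $\top$ and $\bot$. By (C2), every $i$-cell is an $(i+1)$-cell. For tuples over $M^*$ define
\[
a\sim_i a'\quad\equiv\quad\bigwedge_{\gamma\in\Gamma_i}\forall c\,\bigl(\st(c)\Rightarrow(\gamma(a;c)\Leftrightarrow\gamma(a';c))\bigr).
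\]
The $\sim_i$-class of $a$ is the intersection of the $i$-cells containing $a$. These are the inputs that no program can tell apart from $a$.

Let $\ell_i$ range over the leaves of the grammar of $P_i$. Define, by downward recursion,
\begin{align*}
W_k(u;\ell_{\le k})&\ \equiv\ \Phi\bigl(u,\ell_1(u_{\le1}),\dots,\ell_k(u_{\le k})\bigr),\\
W_{i-1}(u_{<i};\ell_{<i})&\ \equiv\ \forall u_i\ \exists\ell_i\ \forall u'\,\bigl(u'\sim_i u_{\le i}\Rightarrow W_i(u';\ell_{\le i})\bigr).
\end{align*}
Here $\exists\ell_i$ abbreviates a finite disjunction over leaf templates, followed by a quantifier over standard values for the holes. Thus $W_0$ is a computable first-order sentence about $(M^*,\st)$.

\begin{lemma}\label{lem:criterion}
Programs satisfying \eqref{eq:real} exist if and only if $(M^*,\st)\models W_0$.
\end{lemma}

\begin{proof}
Say that an $i$-cell $C$ is \emph{good for} $\ell_{\le i}$ if there are programs $p_{i+1},\dots,p_k$ such that, in $M$, the outputs of $\ell_1,\dots,\ell_i,p_{i+1},\dots,p_k$ satisfy $\Phi$ for all $u$ with $u_{\le i}\in C$. We prove by downward induction on $i$ that, for every tuple $a$ over $M^*$,
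\begin{equation}\label{eq:claim}
\bigl(W_i(a';\ell_{\le i})\text{ for all }a'\sim_i a\bigr)\iff\text{$a$ lies in an $i$-cell that is good for $\ell_{\le i}$.}
\end{equation}
The case $i=0$ is the lemma. The case $i=k$ follows from ($\ast$) and elementarity, because $W_k$ is a first-order formula with standard parameters. Assume \eqref{eq:claim} for $i$. We prove it for $i-1$.

Suppose $a$ lies in an $(i-1)$-cell $C$ that is good for $\ell_{<i}$, with witnesses $p_i,\dots,p_k$. Take $a'\sim_{i-1}a$ and any value $b$ of $u_i$ in $M^*$. The input $(a',b)$ follows some branch of $p_i$, with path condition $D$ and leaf $\ell_i$. The $i$-cell $C\wedge D$ contains $(a',b)$ and is good for $\ell_{\le i}$. By induction, $W_i$ holds on the whole $\sim_i$-class of $(a',b)$. Hence $W_{i-1}(a';\ell_{<i})$ holds.

Conversely, suppose $W_{i-1}(a';\ell_{<i})$ holds for all $a'\sim_{i-1}a$. By induction, every pair $(a',b)$ with $a'\sim_{i-1}a$ lies in an $i$-cell that is good for $\ell_{<i}$ extended by some leaf. By ($\ast$), there are an $(i-1)$-cell $C$ containing $a$ and finitely many such $i$-cells $D_1,\dots,D_n$ with $C\Rightarrow D_1\vee\dots\vee D_n$.

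Let $p_i$ find the first $D_j$ that holds and return the associated leaf. For $h>i$, let $p_h$ perform the same tests, as (C2) permits, and continue with the program associated with $D_j$. These programs show that $C$ is good for $\ell_{<i}$.
\end{proof}

\subsection*{Step 4: Decomposition and calls to the backgrounds}

\begin{lemma}\label{lem:sep}
Over sorts with disjoint signatures, every first-order formula is effectively equivalent to a Boolean combination of single-sorted formulas. Consequently, a disjoint union of decidable enlargements is a decidable enlargement.
\end{lemma}

\begin{proof}
Atoms are single-sorted. To pass an existential quantifier, take a disjunctive normal form and move the quantifier onto the conjuncts of its own sort.

It follows that the union is an elementary extension. It also follows that a complete type is realized by realizing its restriction to each sort. Applying the first claim to the signatures with $\st$ gives decidability.
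\end{proof}

Thus $W_0$ is decided by finitely many queries to the individual enlargements. The next lemma completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}
Each structure listed in Theorem~\ref{thm:main} has a decidable enlargement.
\end{lemma}

\begin{proof}
Enlargements exist by compactness. A finite structure is its own enlargement. For an infinite set with equality, $\st$ is an infinite and co-infinite predicate, and this theory is decidable.

For the real field we use the following published result~\cite{dries}; see also~\cite{cherlin}. Consider pairs $K\supsetneq K_0$ of real closed fields in which every element of $K$ lying between two elements of $K_0$ differs from some element of $K_0$ by less than every positive element of $K_0$. The theory of such pairs is complete. It is recursively axiomatized, and hence decidable. Since $\R$ is Dedekind complete, $(\R^*,\R)$ is such a pair. Forgetting multiplication gives the linear case.

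For $\Z$ we eliminate quantifiers, after adding subtraction and congruences. Note that $\Z$ is a proper convex subgroup of $\Z^*$, and that $\st(t)\Leftrightarrow\st(nt)$ for $n\ge1$. Write $s\ll t$ for $s<t\wedge\neg\st(t-s)$, and $s\lesssim t$ for $\neg(t\ll s)$.

After the usual rescaling and case distinctions, it suffices to eliminate $\exists x$ from a conjunction of
\begin{itemize}
\item one congruence $x\equiv a\pmod q$, with numerals $a$ and $q$;
\item lower bounds of the forms $s<x$, $s\ll x$ and $s\lesssim x$;
\item upper bounds of the forms $x<t$, $x\ll t$ and $x\lesssim t$.
\end{itemize}
If there is no lower bound or no upper bound, there is a solution. Otherwise, the bounds on each side define sets that are linearly ordered by inclusion. So it suffices to test each pair of a lower and an upper bound together with the congruence.

For $s<x<t$, test $x=s+1,\dots,s+q$. Any other pair defines a set that is empty or contains $q$ consecutive elements. If one of the two bounds uses $\ll$, this set is nonempty exactly when $s\ll t$. Otherwise it is nonempty exactly when $s\lesssim t$.

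Finally, closed terms are standard, so quantifier-free sentences can be evaluated.
\end{proof}

When the answer is positive, programs can be found by enumerating tree shapes. For fixed shapes, the existence of suitable values for the holes is a first-order sentence about $M$.

\section{Conditional Linear Integer Programs}\label{sec:clia}

Let $\varphi(u,o)$ be a Boolean combination of linear comparisons and linear congruences, with inputs $u\in\Z^n$ and outputs $o\in\Z^m$. It is \emph{realizable} if some \CLIA{} program $p$ satisfies $\varphi(u,p(u))$ for all $u\in\Z^n$. Let $N\ge n+m$ be the length of $\varphi$, with integers in binary. Let $Q$ be the product of its moduli, or $1$ if it has none.

Put $d=n+1$ and $x=(u,1)\in\Z^d$. Each atom of $\varphi$ tests the sign or a residue of one of the linear forms
\[
L_j(x,o)=b_j\cdot x+a_j\cdot o\qquad(b_j\in\Z^d,\ a_j\in\Z^m).
\]
We close this list of forms under negation. A leaf is a matrix $Y\in\Z^{m\times d}$, returning $Yx$. With $g_j(Y)=b_j+Y^{\mathsf T}a_j$ we have $L_j(x,Yx)=g_j(Y)\cdot x$.

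A \emph{flag} is a sequence $v_1,\dots,v_r\in\Z^d$, with $1\le r\le d$, in which the last coordinate is $0$ for $v_1,\dots,v_{r-1}$ and $1$ for $v_r$. It represents the ideal input $\sum_i t_iv_i$ with $t_1\gg\dots\gg t_r=1$, where each $t_i$ is infinitely many times larger than the next. The \emph{lexicographic sign} of a sequence is the sign of its first nonzero entry, or $0$ if there is none.

A \emph{solution} of the flag is a sequence $y_1,\dots,y_r\in\Z^m$ such that, for every $t\in\Z^r$ with $t_r=1$, the formula $\varphi$ is true when
\begin{itemize}
\item comparisons on $L_j$ are evaluated by the lexicographic sign of $\bigl(L_j(v_i,y_i)\bigr)_{i\le r}$, and
\item congruences on $L_j$ are evaluated at $\sum_i t_iL_j(v_i,y_i)$.
\end{itemize}
Without congruences, this just says that $\varphi$ holds in the lexicographically ordered group $\Z^r$.

\begin{theorem}\label{thm:clia}
There is a polynomial $\pi$ such that the following are equivalent for every $\varphi$.
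\begin{enumerate}
\item[(a)] $\varphi$ is realizable.
\item[(b)] Every flag has a solution.
\item[(c)] Every flag whose entries have at most $\pi(N)$ bits has a solution.
\item[(d)] $\varphi$ is realized by a list of at most $2^{\pi(N)}$ rules ``if $C$ then $Yx$'', each written with at most $\pi(N)$ bits.
\end{enumerate}
\end{theorem}

The main implication is (c)$\Rightarrow$(d). We approximate a given input by a flag with small entries, and turn a solution of the flag into a leaf. The difficulty is that the scales of an actual input need not be far enough apart for this leaf to be correct. We show that, at every scale where they are too close, some linear form with small coefficients takes a small positive value on the input. Multiples of that form repair the leaf.

Norms are Euclidean. A number is \emph{short} if it is bounded by $2^{N^{O(1)}}$, with an absolute constant in the exponent. We use the following standard bounds for a system of linear equations and inequalities with integer coefficients~\cite[Chapters 5, 10 and 17]{schrijver}.
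\begin{itemize}
\item If it has an integer solution, it has one of polynomial bit length.
\item If it is homogeneous, its cone of real solutions has integer generators of polynomial bit length. For homogeneous equations, the lattice of integer solutions has a basis of polynomial bit length.
\item If it is solvable over $\R$ with a real right-hand side $\beta$, it has a solution of norm at most $c\|\beta\|_\infty$, where $c$ has bit length polynomial in that of the coefficient matrix.
\end{itemize}

\subsection*{Step 1: A rounding lemma}

Let $A$ and $A_0$ be disjoint sets of indices. Consider the cone of vectors $(\mu_j)_{j\in A\cup A_0}$ with $\sum_j\mu_ja_j=0$ and $\mu_j\ge0$ for $j\in A$. Choose a short integer $\Delta\ge2$ that bounds all $\|a_j\|$ and $\|b_j\|$, and such that for all $A$ and $A_0$:
\begin{itemize}
\item this cone is generated by integer vectors with $\sum_j|\mu_j|\le\Delta$;
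\item the lattice $\{z\in Q\Z^m: a_j\cdot z=0\text{ for }j\in A_0\}$ has a basis whose norms sum to at most $\Delta$;
\item $\Delta$ can serve as the constant $c$ for any system whose rows are among the $a_j$.
\end{itemize}
A \emph{certificate} is an integer vector $\mu$ in the cone that has $\sum_j|\mu_j|\le\Delta$ and does not vanish on $A$.

\begin{lemma}\label{lem:round}
Let $\theta>0$, and let $w_j$ $(j\in A)$ be reals with $\sum_{j\in A}\mu_jw_j\ge\theta$ for every certificate $\mu$. If $0<\varepsilon\le\theta/\Delta^3$, then there is $z\in Q\Z^m$ with
\[
a_j\cdot z=0\ \ (j\in A_0),\qquad w_j+\varepsilon\,a_j\cdot z>0\ \ (j\in A),\qquad\varepsilon\|z\|\le2\theta+\Delta\max_{j\in A}|w_j| .
\]
The maximum is $0$ if $A$ is empty.
\end{lemma}

\begin{proof}
Consider the real system $a_j\cdot\zeta=0$ for $j\in A_0$, and $a_j\cdot\zeta\ge\theta/\Delta-w_j$ for $j\in A$. Each of the chosen generators $\mu$ of the cone vanishes on $A$ or is a certificate. In both cases $\sum_{j\in A}\mu_j(\theta/\Delta-w_j)\le0$. By Farkas' lemma the system has a solution, and we may take $\|\zeta\|\le\theta+\Delta\max_j|w_j|$.

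Round the coordinates of $\zeta/\varepsilon$ in the chosen lattice basis. This gives a lattice point $z$ with $\|\varepsilon z-\zeta\|\le\varepsilon\Delta/2$. Each $a_j\cdot\zeta$ changes by at most $\varepsilon\Delta^2/2<\theta/\Delta$, and the claims follow.
\end{proof}

\subsection*{Step 2: Decomposing an input into scales}

Put
\[
R=2d\Delta^2,\qquad\kappa=\frac1{2R^d},\qquad\tau=\frac{\kappa}{2\Delta^4}.
\]
Given a flag and an input $x$, define for $1\le i\le r+1$
\[
\Lambda_i=\{g\in\Z^d: g\cdot v_1=\dots=g\cdot v_{i-1}=0\}.
\]
Let $\rho_i$ be the norm of the orthogonal projection of $x$ onto the real span of $\Lambda_i$. Then $\rho_1\ge\rho_2\ge\cdots$, and $|g\cdot x|\le\rho_i\|g\|$ for $g\in\Lambda_i$.

\begin{lemma}\label{lem:scales}
There is a short number $E$ with the following property. For every $T\ge2$ and every $x=(u,1)\in\Z^d$, there is a flag with all $\|v_i\|\le2^d/\tau$ such that the map $g\mapsto(g\cdot v_i)_{i\le r}$ from $\Z^d$ to $\Z^r$ is onto, $\rho_{r+1}=0$, and each level $i\le r$ is of one of two kinds.
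\begin{description}
\item[Sharp.] There is $\lambda_i>0$ with $|g\cdot x-\lambda_i\,g\cdot v_i|\le\lambda_i\|g\|/T$ for all $g\in\Lambda_i$. In particular, $\rho_{i+1}\le\lambda_i/T$.
\item[Fine.] Every $f\in\Lambda_i$ with $\|f\|\le\Delta^2$ and $f\cdot v_i>0$ satisfies $f\cdot x\ge\kappa\rho_i$. Moreover, there is $e\in\Lambda_i$ with $\|e\|\le E$ and $\rho_i/(ET)\le e\cdot x\le\tau\rho_i$.
\end{description}
\end{lemma}

The bound on the flag does not depend on $T$. This will let us choose $T$ after bounding the solutions of the flag.

\begin{proof}
Let $\iota=(0,\dots,0,1)$, so that $\iota\cdot x=1$. Suppose $v_1,\dots,v_{i-1}$ have been chosen, with $\|v_l\|\le2^l/\tau$ and $\iota\in\Lambda_i$. Write $\Lambda=\Lambda_i$ and $\rho=\rho_i\ge1$.

We will construct a nonzero homomorphism $h:\Lambda\to\Z$ with $|h(g)|\le(2/\tau)\|g\|$ that satisfies the sharp or the fine condition, with $h(g)$ in place of $g\cdot v_i$.

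\emph{From $h$ to $v_i$.} Dividing $h$ by a positive integer makes it onto. This preserves both conditions, if $\lambda_i$ is multiplied by the same integer. Since $\Lambda$ is a direct summand of $\Z^d$, there is $v_i\in\Z^d$ with $h(g)=g\cdot v_i$ on $\Lambda$. The component of $v_i$ in the span of $\Lambda$ has norm at most $2/\tau$. The other component is a real combination of $v_1,\dots,v_{i-1}$. After subtracting integer multiples of these vectors, we have
\[
\|v_i\|\le2/\tau+\sum_{l<i}\|v_l\|\le2^i/\tau .
\]

\emph{The last level.} If $\rho\le2/\tau$, take $h(g)=g\cdot x$ and stop with $r=i$. Then $h(\iota)=1$, the level is sharp with $\lambda_r=1$, and $\rho_{r+1}=0$.

\emph{The other levels.} Suppose $\rho>2/\tau$. Let $\xi$ be the unit vector in the span of $\Lambda$ with $g\cdot x=\rho\,g\cdot\xi$ for $g\in\Lambda$. The lattice $\Lambda$ has a basis $(\beta_l)$ with
\[
\|\beta_l\|\le B\qquad\text{and}\qquad\sum_l|c_l|\le B\Bigl\|\sum_lc_l\beta_l\Bigr\|\ \text{ for all reals }c_l,
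\]
where $B$ is short and depends only on $d$ and $\tau$. The second bound follows from Cramer's rule. Applied to $\xi$, it shows that some $e=\pm\beta_l$ has $1/B\le e\cdot\xi\le B$.

Put $\delta=\tau/(BT)$. We run a form of Euclid's algorithm, maintaining $e\in\Lambda$ with $e\cdot\xi\ge\delta$. While $e\cdot\xi>\tau$, let $h_l$ be an integer nearest to $(\beta_l\cdot\xi)/(e\cdot\xi)$. If some remainder $\beta_l-h_le$ has $|(\beta_l-h_le)\cdot\xi|\ge\delta$, replace $e$ by that remainder or its negative. If there is no such remainder, stop.

Each replacement at least halves $e\cdot\xi$, and multiplies $\|e\|$ by at most $3B/\tau$. Hence throughout
\[
\|e\|\le E:=B\,(3B/\tau)^{\lceil\log_2(B/\tau)\rceil}.
\]
This number is short, independent of $T$, and at least $B/\tau$.

Suppose the algorithm stops with $e\cdot\xi>\tau$. Define $h(\beta_l)=h_l$ and $\lambda_i=e\cdot x$. For $g$ in the span of $\Lambda$, with $h$ extended linearly,
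\[
|g\cdot\xi-(e\cdot\xi)h(g)|\le\delta B\|g\|=\tau\|g\|/T .
\]
This gives the sharp condition and the required bound on $h$. Taking $g=\xi$ shows that $h\ne0$. Since $\lambda_i>\tau\rho>2$, we also have $|h(\iota)|\le1/\lambda_i+1/T<1$, so $h(\iota)=0$.

Otherwise the algorithm ends with $\delta\le e\cdot\xi\le\tau$, and $e$ is as required for a fine level. By Dirichlet's approximation theorem, there are an integer $1\le q\le R^d$ and a vector $w\in\Z^d$ with $\|q\xi-w\|_\infty\le1/R$. Then $\|q\xi-w\|\le1/(2\Delta^2)$. Define $h(g)=g\cdot w$.

We have $\|w\|\le2/\tau$, and $h\ne0$ because $\xi\cdot w>0$. Also $|h(\iota)|\le q/\rho+1/2<1$, so $h(\iota)=0$. If $f\in\Lambda$ has $\|f\|\le\Delta^2$ and $h(f)\ge1$, then $q\,f\cdot\xi\ge1/2$, and so $f\cdot x\ge\kappa\rho$.

\emph{Termination.} In both cases $\iota\in\Lambda_{i+1}$, and the rank drops by one. If the rank reaches $1$, then $\Lambda=\Z\iota$ and $\rho=1$, so the construction stops with $r\le d$. Each $v_i$ maps $\Lambda_i$ onto $\Z$, so the map to $\Z^r$ is onto.
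\end{proof}

\subsection*{Step 3: Repairing a leaf}

\begin{lemma}\label{lem:repair}
Let $H\ge1$ be short, and put $K=H(4\Delta^2)^d$ and $T=2\Delta K+1$. Take an input $x$ and a flag as in Lemma~\ref{lem:scales}. Let $Y$ be an integer matrix with short entries and $\|g_j(Y)\|\le H$ for all $j$. Let $\sigma_j$ be the lexicographic sign of $(g_j(Y)\cdot v_i)_{i\le r}$. Then there is an integer matrix $Y'\equiv Y\pmod Q$ with short entries such that
\[
\sgn\bigl(g_j(Y')\cdot x\bigr)=\sigma_j\quad\text{for all }j .
\]
\end{lemma}

\begin{proof}
The forms are closed under negation, so we consider only indices with $\sigma_j\ge0$. Let $\lev(j)$ be the largest $i\le r+1$ with $g_j(Y)\in\Lambda_i$. Thus $\sigma_j=0$ exactly when $\lev(j)=r+1$.

Put $K_i=H(4\Delta^2)^{r+1-i}\le K$. We construct $Y_{r+1},Y_r,\dots,Y_1$ such that
\begin{enumerate}
\item[(I1)] the rows of $Y_i-Y$ lie in $Q\Lambda_i$;
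\item[(I2)] $\sgn(g_j(Y_i)\cdot x)=\sigma_j$ whenever $\lev(j)\ge i$;
\item[(I3)] $\|(Y_i-Y)x\|\le K_i\rho_i$.
\end{enumerate}
Since $\rho_{r+1}=0$, we can start with $Y_{r+1}=Y$.

Given $Y_{i+1}$, put $w_j=g_j(Y_{i+1})\cdot x$. Suppose $\lev(j)\ge i$. By (I1), $g_j(Y_{i+1})$ lies in $\Lambda_i$ and has the same product with $v_i$ as $g_j(Y)$. This product is at least $1$ if $\lev(j)=i$, and is $0$ otherwise. By (I3),
\begin{equation}\label{eq:drift}
|w_j-g_j(Y)\cdot x|\le\Delta K_{i+1}\rho_{i+1}.
\end{equation}

\emph{Level $i$ is sharp.} Keep $Y_i=Y_{i+1}$. For $\lev(j)=i$, the sharp condition and \eqref{eq:drift} give
\[
w_j\ge\lambda_i\bigl(1-(H+\Delta K)/T\bigr)>0 .
\]
So all three invariants hold.

\emph{Level $i$ is fine.} Let $\theta=\kappa\rho_i/(2\Delta)$, and set
\[
A_0=\{j:\lev(j)>i,\ w_j\le\theta\},\qquad A=\{j:\lev(j)\ge i\}\setminus A_0 .
\]
By (I2), $0\le w_j\le\theta$ on $A_0$, and all indices with $\sigma_j=0$ belong to $A_0$.

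We check the hypothesis of Lemma~\ref{lem:round}. Let $\mu$ be a certificate. If $\mu_j=0$ for all $j$ of level $i$, then every $j\in A$ with $\mu_j>0$ has $w_j>\theta$, and so $\sum_{j\in A}\mu_jw_j\ge\theta$. Otherwise consider
\[
f=\sum_j\mu_jb_j=\sum_j\mu_j\,g_j(Y_{i+1}),
\]
where equality holds because $\sum_j\mu_ja_j=0$. The first expression gives $\|f\|\le\Delta^2$. The second gives $f\in\Lambda_i$ and $f\cdot v_i>0$. By the fine condition,
\[
\sum_{j\in A}\mu_jw_j=f\cdot x-\sum_{j\in A_0}\mu_jw_j\ \ge\ \kappa\rho_i-\Delta\theta\ \ge\ \theta .
\]

Take $e$ from the fine condition and let $\varepsilon=e\cdot x$. Then $0<\varepsilon\le\tau\rho_i=\theta/\Delta^3$. Let $z$ be given by Lemma~\ref{lem:round}, and put $Y_i=Y_{i+1}+ze^{\mathsf T}$. Then (I1) holds. So does (I2), because $g_j(Y_i)\cdot x=w_j+\varepsilon\,a_j\cdot z$.

By \eqref{eq:drift}, $|w_j|\le(H+\Delta K_{i+1})\rho_i$ on $A$. Therefore
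\[
\|(Y_i-Y)x\|\le K_{i+1}\rho_i+\varepsilon\|z\|\le\bigl(K_{i+1}+1+\Delta H+\Delta^2K_{i+1}\bigr)\rho_i\le K_i\rho_i ,
\]
which is (I3). This also gives $\|z\|\le K\rho_i/\varepsilon\le KET$.

Finally let $Y'=Y_1$. Its entries differ from those of $Y$ by at most $dKE^2T$, which is short.
\end{proof}

\subsection*{Step 4: Assembling the program}

\begin{proof}[Proof of Theorem~\ref{thm:clia}]
The implications (d)$\Rightarrow$(a) and (b)$\Rightarrow$(c) are immediate.

(a)$\Rightarrow$(b). Run a correct program on the flag, evaluating its tests by lexicographic signs. It reaches a leaf $Y$. Put $y_i=Yv_i$. Given $t\in\Z^r$ with $t_r=1$, choose positive $t'\equiv t\pmod Q$ with $t'_r=1$ and with all ratios $t'_i/t'_{i+1}$ large. For large enough ratios, the forms in the program's tests and the forms $g_j(Y)$ all take their lexicographic signs at $x=\sum_it'_iv_i$. The program then returns $Yx$ on this input. Its correctness at $x$ is exactly the condition required for $t$.

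(c)$\Rightarrow$(d). First, a solvable flag with short entries has a short solution. Indeed, being a solution depends only on the signs of the numbers $L_j(v_i,y_i)$ and on the residues of the $y_i$ modulo $Q$. Fixing these gives an integer linear system of polynomial size.

Consider any flag with $\|v_i\|\le2^d/\tau$ whose map to $\Z^r$ is onto. We take $\pi$ large enough that (c) applies to it. Choose a short solution $(y_i)$, and short vectors $f_i\in\Z^d$ with $f_i\cdot v_i=1$ and $f_i\cdot v_l=0$ for $l\ne i$. The matrix $Y=\sum_iy_if_i^{\mathsf T}$ is short and satisfies $Yv_i=y_i$. Let $H$ be one short bound on $\|g_j(Y)\|$ for all these flags, and define $T$ from $H$ as in Lemma~\ref{lem:repair}.

Now let $x$ be any input. Take its flag from Lemma~\ref{lem:scales}, the matrix $Y$ just chosen for that flag, and $\sigma_j$ and $Y'$ from Lemma~\ref{lem:repair}. Form the following rule in the variable $\tilde x=(\tilde u,1)$:
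\begin{quote}
if $g\cdot\tilde x=0$ for all $g$ in a short basis of $\Lambda_{r+1}$, and $\sgn(g_j(Y')\cdot\tilde x)=\sigma_j$ for all $j$, then return $Y'\tilde x$.
\end{quote}
The rule has polynomial length, and it applies to $x$.

It is also correct wherever it applies. The first condition puts $\tilde x$ in the rational span of the $v_i$, say $\tilde x=\sum_it_iv_i$. Each $t_i=f_i\cdot\tilde x$ is an integer, and the last coordinate shows that $t_r=1$. The sign of $L_j(\tilde x,Y'\tilde x)$ is $\sigma_j$, which is the lexicographic sign of $(L_j(v_i,y_i))_i$. Since $Y'\equiv Y\pmod Q$, we also have
\[
L_j(\tilde x,Y'\tilde x)\equiv\sum_it_iL_j(v_i,y_i)\pmod Q .
\]
As $(y_i)$ is a solution, $\varphi$ holds.

There are only $2^{N^{O(1)}}$ rules of polynomial length. Those obtained in this way cover all inputs, which proves (d).
\end{proof}

An exponential number of leaves can be necessary. Require \eqref{eq:half} only for $0\le u<2^s$. An integer affine function agrees with $\lfloor u/2\rfloor$ on at most two inputs, so every correct program has at least $2^{s-1}$ leaves.

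\begin{corollary}\label{cor:complexity}
Realizability in \CLIA{} is $\Pi_2^p$-complete for specifications without congruences, and $\Pi_3^p$-complete in general. When a program exists, one can be constructed in exponential time.
\end{corollary}

\begin{proof}
For the upper bounds use (c). Quantify universally over short flags and existentially over short solutions. If there are congruences, quantify universally once more, over $t$ modulo $Q$. The remaining check takes polynomial time.

To construct a program, enumerate the rules of length at most $\pi(N)$ and keep the correct ones. Correctness of a rule is validity of a quantifier-free Presburger formula of polynomial size.

For hardness, take a quantified Boolean formula $\forall u\,\exists o\,\forall w\,\chi$. Regard $u$ and $w$ as integer inputs, and use the specification
\[
u\in\{0,1\}^{|u|}\ \Rightarrow\ \bigl(o\in\{0,1\}^{|o|}\wedge\chi(u,o,w\bmod2)\bigr).
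\]
If the formula is true, a table indexed by $u$ realizes this.

Conversely, suppose the specification is realizable and fix a Boolean $u$. Take the flag consisting of the unit vectors of the $w$-coordinates, followed by $(u,0,1)$. In a solution, the bounds on $o$ force $y_i=0$ for $i<r$. Thus $y_r$ is Boolean and satisfies $\chi$ for all parities of $w$. Omitting $w$ gives $\Pi_2^p$-hardness without congruences.
\end{proof}

Without congruences, the negation of (b) is an $\exists^*\forall^*$ Presburger sentence of polynomial size. So realizability can be decided by one call to the kind of solver that \EQ{} already uses.

\begin{corollary}\label{cor:logic}
Let the backgrounds be $(\Z,0,1,+,<)$ and any further structures with decidable first-order theories. Satisfiability is decidable for sentences \eqref{eq:form} with one program variable, which ranges over \CLIA{} and satisfies (C1).
\end{corollary}

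\begin{proof}
Apply Steps 1 and 2 of Section~\ref{sec:dec}, but keep the existential first-order variables as parameters. Separate $\Phi$ by sorts, using Lemma~\ref{lem:sep}. The components of non-integer sorts mention only parameters, so we can enumerate their satisfiable truth assignments.

What remains is a Presburger formula $\varphi(c,u,o)$ with integer parameters $c$. Eliminate its quantifiers. Condition (b) is then a Presburger condition on $c$. Indeed, $t$ matters only modulo $Q$, and $c$ is multiplied only by the last coordinates of the $v_i$, which are the constants $0$ and $1$. Decide whether some $c$ satisfies this condition.
\end{proof}

\section{Undecidability Results}

The reductions in this section are elementary. They show why the restrictions above are there.

\begin{theorem}\label{thm:undec}
Each of the following changes makes satisfiability undecidable over $(\Z,0,1,+,<)$. The first three also do so over $(\R,0,1,+,<)$.
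\begin{enumerate}
\item A program is called on two arguments, or two programs are called on unrelated arguments. This also applies to \CLIA{} programs.
\item A single program is called once, but must be a list of tests, each an instance of one template, with prescribed leaves.
\item A single program is called once, but its syntax is given by an arbitrary regular tree grammar over linear arithmetic.
\item Test templates may apply a universally quantified function to holes.
\end{enumerate}
\end{theorem}

\begin{proof}
For 1 and 2, take a deterministic two-counter machine~\cite{minsky}. Its configurations are triples of numbers, the first of which is a state. Let $c_0$ be the initial configuration. By duplicating states, assume that each step changes the parity of the state. Let $\nxt$ be the step function, extended by the identity where the first coordinate is not a non-halting state. It is quantifier-free definable.

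1. Use tests $t<c$ and constant leaves, with the specification
\[
(t=t'\Rightarrow P(t)=P'(t'))\ \wedge\ (t=0\Rightarrow P(t)=c_0)\ \wedge\ \bigl(t\ge0\wedge t'=t+1\Rightarrow P'(t')=\nxt(P(t))\bigr).
\]
Here $P'$ is either $P$ or a second program. If the machine halts, the function returning the configuration after $\max(0,\lfloor t\rfloor)$ steps is a correct program.

Conversely, a correct program lists the run on the inputs $0,1,2,\dots$. Its state component is bounded and eventually affine, so it is eventually constant. Hence the machine halts. The same argument applies to \CLIA.

2. Let $\gamma(u;c)$ say that the first coordinate of $c$ is a state and that $u\in\{c,\nxt(c)\}$. Programs are
\[
p\ ::=\ 0\ \mid\ \ite(\gamma(u;c),1,p)\ \mid\ \ite(\gamma(u;c),2,p).
\]
Give $u$ colour $1$ if its first coordinate is an odd state, and colour $2$ otherwise. The output must be the colour of $u$, except that $0$ is also allowed when $u\ne c_0$. If the machine halts, listing its run backwards gives a correct program.

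Conversely, in a correct program every configuration matched by a test leads to halting. This follows by induction along the list. If $c$ is not halting, then $c$ and $\nxt(c)$ have different colours, so an earlier test matches one of them. That one leads to halting, and by determinism both do. Finally, some test must match $c_0$.

3. It is undecidable whether a system $\mathcal E(b_1,\dots,b_n,b_1^2,\dots,b_n^2)$ of linear equations has a solution in natural numbers. This follows from Matiyasevich's theorem~\cite{matiyasevich} and the identity $2ab=(a+b)^2-a^2-b^2$. With inputs $x,v,w$, use the grammar
\[
S::=\ite\Bigl(\bigwedge_{i}(A_i=w_i\wedge C=v_i),\,1,\,0\Bigr),\qquad A_i::=0\mid A_i+x_i,\qquad C::=0\mid C+1 .
\]
A program tests whether $w_i=b_ix_i$ and $v_i=b_i'$ for all $i$, for some natural numbers $b_i,b_i'$. Require that the output $1$ implies
\[
\bigwedge_i(x_i=1\Rightarrow w_i=v_i)\ \wedge\ \bigl(x=v\Rightarrow\mathcal E(v,w)\bigr).
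\]
The first conjunct says that $b=b'$. The second then says that $b$ solves the system.

4. Let $G$ be a universally quantified function from $\Z^2$ to a finite set of Wang tiles. Tests have the form $G(c_1,c_2)=c_3$, and leaves are constant positions. Require the output to be a position where $G$ violates a matching rule. If the tiles tile the plane, no program exists. Otherwise some finite square cannot be tiled, and a program can search that square. The tiling problem is undecidable~\cite{berger}.
\end{proof}

\section{Applications to Synthesis}

\noindent\textbf{Recursive programs over lists.}
In~\cite{eqsmt}, a recursive list program is synthesized as a loop-free body that receives the result of the recursive call as an extra input. Natural proofs reduce its verification condition to a quantifier-free formula over universally quantified pointer fields and predicates. The body is invoked once, on a fixed tuple of terms.

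Theorem~\ref{thm:main} therefore decides whether a body of any size exists over given templates. Corollary~\ref{cor:logic} does the same for arbitrary \CLIA{} bodies. In that case pointer tests are passed as inputs with values $0$ and $1$, and a pointer result is selected by an integer index. A negative answer means that no body in the language satisfies this abstracted verification condition.

\medskip
\noindent\textbf{Sketches with adaptive calls.}
Condition (C2) permits terms such as
\[
P_2\bigl(u,\ P_1(u),\ G(P_1(u))\bigr).
\]
The first program chooses where to query an unknown function or array, and the second uses the answer. Any fixed number of such rounds is decidable, with unbounded branching between the queries. By Theorem~\ref{thm:undec}(4), an unbounded number of queries is not.

\medskip
\noindent\textbf{Piecewise approximation.}
Over the real field, the polynomials of a fixed degree form a single template. So it is decidable whether a semialgebraic specification is met by a piecewise polynomial function of that degree with finitely many pieces. The pieces may be required to be boxes or polyhedra. The domain need not be bounded, and the tolerance may vanish at some points.

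\section{Related Work}

The closest work is~\cite{eqsmt}, from which we take the many-sorted setting and the reductions in Steps 1 and 2 of Section~\ref{sec:dec}. Caulfield et al.~\cite{caulfield} prove that SyGuS is undecidable for uninterpreted functions, and decidable for finite domains and for a fragment of the theory of uninterpreted functions. They also discuss unrestricted arithmetic grammars. Hu et al.~\cite{hu} decide realizability for conditional linear integer grammars on finitely many examples. Specification~\eqref{eq:half} shows that finite sets of examples cannot witness every failure. Krogmeier et al.~\cite{krogmeier} decide the synthesis of coherent programs of unbounded size over uninterpreted functions, without arithmetic.

Kuncak et al.~\cite{kuncak} and Akshay et al.~\cite{presfun} synthesize programs from Presburger specifications. Their programs may divide by constants, so realizability is simply the truth of $\forall u\,\exists o\,\varphi$. Akshay et al.~\cite{nra} study synthesis from nonlinear real specifications with rational inputs and outputs. Single-invocation problems and decision trees over separate languages of tests and leaves are central to practical solvers~\cite{reynolds,neider,eusolver}. Our results supply complete tests of unrealizability for problems of this shape.

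Lemma~\ref{lem:criterion} is an application of Robinson's nonstandard characterization of compactness~\cite{robinson}. Over the reals, its algorithmic force comes from the model theory of tame pairs~\cite{cherlin,dries}. Monadic decomposition~\cite{veanes} asks a related question, with Boolean leaves and tests on single variables. Condition (C2) is modeled on the hierarchical information patterns of distributed synthesis~\cite{pnueli,finkbeiner}.

Lemma~\ref{lem:scales} adapts the decomposition by repeated Diophantine approximation due to Frank and Tardos~\cite{frank}. That decomposition preserves the signs of forms whose size is fixed in advance. Here the relevant forms depend on the approximation itself, which is why we need the two kinds of level and Lemma~\ref{lem:repair}.

Without congruences, bare decidability for \CLIA{} also follows from classical results. By Herbrand's theorem, realizability is the validity of $\forall u\,\exists o\,\varphi$ in all discretely ordered abelian groups, and the theory of ordered abelian groups is decidable~\cite{gurevich}. That route gives neither the small-program property nor the complexity bounds.

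\section{Conclusions and Future Work}

For conditional programs that are invoked on one tuple of arguments, the size bound in \EQ{} is not needed for decidability. For template grammars, unrealizability has a first-order description in an enlargement. For \CLIA{} it is witnessed by a flag of polynomial size.

We have not determined the complexity of Theorem~\ref{thm:main}, and we have not implemented the procedures. We also leave open whether Corollary~\ref{cor:logic} extends to a chain of several \CLIA{} programs. A natural practical step is to let counterexample-guided solvers use flags as counterexamples alongside ordinary inputs, since by Theorem~\ref{thm:clia} a single flag refutes any unrealizable specification.

\end{document}
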